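# Sharp time scales for local equipartition in the weakly nonlinear α-FPUT chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapa, Apte and Dhar found numerically that ensemble-averaged site energies of the α-FPUT ring equilibrate in a time proportional to $\epsilon^{-a}$, with $a$ between 4 and 6, which grows only logarithmically as the width $\gamma$ of the ensemble shrinks. They attributed this to chaos. We determine the equilibration time rigorously, with matching upper and lower bounds, at fixed length $N$ and small nonlinearity $\epsilon$. For their space-localized ensemble and $N=32$ it is of order $\gamma^{-2}\epsilon^{-2}$, and an explicit imprint of the initial excitation survives up to times of order $\epsilon^{-3}$. For every $N\ge3$, every ensemble with a compactly supported density reaches local equipartition on the scale $\epsilon^{-2}$ and keeps it for all later times, while the normal mode energies stay frozen. For most narrow ensembles the time is of order $\gamma^{-1}\epsilon^{-2}$, uniformly as $\gamma\to0$. We also prove exact local equipartition and the $1/\gamma$ law for the Toda chain at any energy. In all cases the mechanism is dephasing of regular orbits.

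## I. Introduction

The Fermi–Pasta–Ulam–Tsingou (FPUT) experiment [2] asked how quickly a weakly nonlinear chain shares its energy among normal modes. Ganapa, Apte and Dhar [1] asked the same question for the energies of individual sites, averaged over an ensemble of width $\gamma$. Their simulations at $N=32$ gave $\tau_{\rm eq}\propto\epsilon^{-a}$ with $4\le a\le6$, a logarithmic dependence on $\gamma$, and $\tau_{\rm eq}\sim1/\gamma$ for the Toda chain. They explained these laws heuristically by the spreading of the ensemble over the energy surface.

Our aim is to find the laws that hold as $\epsilon\to0$, and to prove them. Sec. II describes the model and earlier work, and Sec. III the ensembles and the test of equipartition. The theorems and their proofs are in Sec. IV. Sec. V discusses chaos and Sec. VI concludes.

Three features distinguish our results.

(i) The bounds on the equilibration time are two-sided in both $\epsilon$ and $\gamma$. The exponent of $\epsilon$ is exactly 2.

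(ii) For ensembles of finite phase-space volume the estimates hold for all times, although the chain is not assumed integrable.

(iii) We identify the limiting profile. It is flat for ensembles of finite volume, but not for the one-parameter ensemble of [1].

## II. Model and earlier work

We take $N\ge3$ particles on a ring, with

$$H=H_2+\frac{\epsilon}{3}\sum_j(q_{j+1}-q_j)^3,\qquad H_2=\frac12\sum_j\left[p_j^2+(q_{j+1}-q_j)^2\right].$$

The phase space is $\mathcal M=\{\sum q_j=\sum p_j=0\}$, with $n=N-1$ degrees of freedom. Initial data lie in a fixed bounded set and $\epsilon>0$ is small. Energy conservation then keeps all orbits in a fixed ball for all times. When the energy is $N$, our $\epsilon$ is the dimensionless parameter of [1].

For $1\le k\le N-1$ put $\theta_k=2\pi k/N$, $s_k=\sin(\pi k/N)$ and $\Omega_k=2s_k$. With $P_k=N^{-1/2}\sum_jp_je^{-i\theta_kj}$, and $Q_k$ defined likewise, set

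$$\zeta_k=\frac{P_k+i\Omega_kQ_k}{\sqrt{2\Omega_k}},\qquad I_k=|\zeta_k|^2.$$

Then $\dot\zeta_k=i\,\partial H/\partial\bar\zeta_k$ and

$$p_j=N^{-1/2}\sum_k\sqrt{s_k}\,\big(\zeta_ke^{i\theta_kj}+\text{c.c.}\big).\tag{1}$$

For $k<N/2$ define

$$A_k=I_k+I_{N-k},\qquad L_k=\tfrac12(I_k-I_{N-k}),\qquad\sigma_k=\zeta_k\bar\zeta_{N-k}.$$

For even $N$ also put $A_{N/2}=I_{N/2}$ and $k'=N/2-k$. Thus $H_2=\sum_{k\le N/2}\Omega_kA_k$. The mode energies $E_k=\frac12(|P_k|^2+\Omega_k^2|Q_k|^2)$ are constant multiples of the $A_k$.

Four lines of earlier work bear on our problem.

1. *Wave turbulence.* Resonance arguments and simulations predict power laws for the equilibration of normal modes, such as $\epsilon^{-8}$ at $N=32$ [3]. See [4] for a recent review.

2. *Thermalization without chaos.* Suitable observables of large harmonic and Toda chains are seen to thermalize, and dephasing has been proposed as the mechanism [5–7]. For anharmonic chains this evidence is numerical.

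3. *Phase mixing.* In a nondegenerate integrable system, ensemble averages converge to averages over the invariant tori [8,9]. Liu and Li [10] bound the deviation in nearly integrable systems over exponentially long but finite times. They assume a nondegenerate frequency map, which the harmonic chain lacks. These general results do not say whether the limit is equipartitioned.

4. *Normal forms.* Rink [11] and Henrici and Kappeler [12,13] computed the quartic normal form and showed that it is integrable. They verified Kolmogorov's condition in several cases, including odd α-FPUT rings. Other rigorous results are surveyed in [14].

We use the following result, written in our notation.

**Normal form** ([12], Theorems 1.1 and 1.4). *On any fixed ball there is an analytic canonical map $\Psi_\epsilon=\mathrm{id}+O(\epsilon)$ such that $H\circ\Psi_\epsilon=H_2+\epsilon^2Z+O(\epsilon^3)$, uniformly on a complex neighbourhood. Here*

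$$NZ=\sum_{k=1}^{N-1}(1+s_k^2)I_k^2-\frac12H_2^2+\sum_{1\le k\le N/4}\kappa_k\,\mathrm{Re}(\sigma_k\sigma_{k'}).\tag{2}$$

*The last sum is present only for even $N$, with $\kappa_k=8s_ks_{k'}$ for $k<N/4$ and $\kappa_{N/4}=1$.*

The cubic and quartic coefficients of [12] are $2\epsilon$ and $0$ here. Every $A_k$ Poisson commutes with $Z$.

## III. Testing for local equilibrium

### A. Ensembles

Brackets $\langle\cdot\rangle$ denote averages over initial conditions. We use the two kinds of ensemble studied in [1].

*Space-localized ensemble.* Take $q=0$ and $(p_1,p_2,p_3,p_4)=(a,-a,b,-b)$, with all other momenta zero, where

$$a=\sqrt{N(1+\gamma v)/2},\qquad b=\sqrt{N(1-\gamma v)/2}$$

and $v$ is uniform on $[-1,1]$. This is the ensemble of [1] at energy $N$, with alternating signs for the four velocities. We write

$$\mu=\frac{2ab}N=\sqrt{1-\gamma^2v^2},\qquad\bar\mu=\langle\mu\rangle=\frac12\Big(\sqrt{1-\gamma^2}+\frac{\arcsin\gamma}{\gamma}\Big).$$

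*Finite-volume ensembles.* The initial point has a compactly supported probability density on $\mathcal M$, independent of $\epsilon$. A *narrow* ensemble with centre $z_0$ is the law of $z_0+\gamma\xi$, where $\xi$ has a fixed density $\rho$ supported in the unit ball.

### B. Entropy and equilibration time

The local observables are $T_j=p_j^2/2$ and $V_j=q_j\,\partial H/\partial q_j$. For a nonzero vector $X\ge0$, define the entropy deficit

$$\mathcal D(X)=\sum_jf_j\ln(Nf_j),\qquad f_j=X_j\Big/\sum_iX_i.$$

Let $D(t)$ be the deficit of the profile $\langle T_j\rangle(t)$. The criterion of [1] is $D(t)\le\delta$ with $\delta=0.01\ln N$.

A quasi-periodic profile can meet this criterion briefly by accident, so we require persistence. For the space-localized ensemble, $\tau_{\rm eq}$ is the first time from which the criterion holds throughout an interval of a fixed length $\ell$. For finite-volume ensembles we require it to hold forever, and set

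$$\tau_\delta=\sup\{t\ge0:\ D(t)>\delta\}.$$

Constants $c,C$ may depend on $N$, $\delta$ and other fixed data, but never on $\epsilon$, $\gamma$ or $t$.

## IV. Results

### A. Evolution from space-localized initial conditions

Put $y=j-5/2$, and for $k<N/2$ let

$$U_k(j)=-\frac{4s_k}{N}\big[(a+b)\cos\theta_k\sin\theta_ky+(a-b)\sin\theta_k\cos\theta_ky\big].\tag{3}$$

Let $U_{N/2}$ be half of the same expression.

**Theorem 1.** *Let $N\ge8$ be a power of two. Uniformly over the space-localized initial conditions and over $0\le t\le\epsilon^{-3}$,*

$$p_j(t)=\sum_{k=1}^{N/2}U_k(j)\cos\nu_kt+O(\epsilon+\epsilon^3t),\tag{4}$$

$$\nu_k=(1-\epsilon^2)\Omega_k+\frac{\epsilon^2}{N}\,m_k(1+\mu\cos2\theta_k).\tag{5}$$

*Here $m_k=2s_k(3s_k^2-1)$ for $k\ne N/4$, and $m_{N/4}=\sqrt2$.*

The reason is that the whole ensemble minimizes the resonant interaction at fixed $A_k$.

*Proof.* The frequencies $\Omega_1,\dots,\Omega_{N/2}$ are rationally independent [15]. Indeed, they are the numbers $2\cos(\pi r/N)$ with $0\le r<N/2$, and $e^{i\pi/N}$ has minimal polynomial $x^N+1$. Hence no monomial of odd degree is resonant. One more normalization step removes the quintic terms and makes the remainder $O(\epsilon^4)$. We work in these coordinates.

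Split (2) as $NZ=Z_0(A)+W$, with

$$Z_0=\frac12\sum_{k<N/2}(1+s_k^2)A_k^2+2A_{N/2}^2-\frac12H_2^2-\frac14\sum_{k\le N/4}\kappa_kA_kA_{k'},$$

$$W=2\sum_{k<N/2}(1+s_k^2)L_k^2+\sum_{k\le N/4}\kappa_k\Big(\frac14A_kA_{k'}+\mathrm{Re}\,\sigma_k\sigma_{k'}\Big).$$

Since $|\sigma_k|\le A_k/2$, the polynomial $W$ is nonnegative. Taylor's formula therefore gives $|\nabla W|\le C\sqrt W$ on bounded sets. Also, $W$ commutes with every $A_k$, and hence with $H_2+\epsilon^2Z$.

The initial data have $Q_k=0$ and

$$P_k=\frac{2is_k}{\sqrt N}\,e^{-5i\theta_k/2}\big(ae^{i\theta_k}+be^{-i\theta_k}\big).$$

Call the corresponding point $\zeta^0$. There $I_k=s_k(1+\mu\cos2\theta_k)$, so $L_k=0$ and $|\sigma_k|=A_k/2$. Since $\sigma_k=P_k^2/(2\Omega_k)$ and $\theta_{k'}=\pi-\theta_k$,

$$\sigma_k\sigma_{k'}=-\frac{s_ks_{k'}}{N^2}\,\big|ae^{i\theta_k}+be^{-i\theta_k}\big|^4\le0.$$

Thus $W(\zeta^0)=0$.

In the normal form coordinates the orbit starts at $\zeta^0+O(\epsilon)$, so $W=O(\epsilon^2)$ initially. Along the orbit, $|\dot A_k|\le C\epsilon^4$ and $|\dot W|\le C\epsilon^4\sqrt W$. For $t\le\epsilon^{-3}$ it follows that

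$$A_k=A_k(\zeta^0)+O(\epsilon),\qquad|\nabla W|\le C\sqrt W=O(\epsilon).$$

For $k\le N/2$, both $\zeta_k$ and $\zeta_{N-k}$ therefore satisfy

$$\dot\zeta=i\nu_k\zeta+O(\epsilon^3),\qquad\nu_k=\Omega_k+\frac{\epsilon^2}{N}\frac{\partial Z_0}{\partial A_k}(\zeta^0).$$

Evaluating the derivative, with $H_2=N$ and $s_{k'}^2=1-s_k^2$, gives (5). Now integrate, undo the change of coordinates at a cost $O(\epsilon)$, and substitute into (1). This gives (4). ∎

### B. Equilibration time from the entropy at N = 32

**Theorem 2.** *Let $N=32$ and take the space-localized ensemble. Assume either that $\gamma=0.9$ and $\delta=0.01\ln32$, as in [1], or that $0<\gamma\le0.9$ and $0.044\le\delta<\ln8$. There are positive constants $c,C,c_0,\ell$, depending only on $\delta$, such that the following hold whenever $\epsilon\le c_0\gamma^2$.*

*(a) Every interval of length $\ell$ in $[0,\,c\gamma^{-2}\epsilon^{-2}]$ contains a time at which $D>\delta$.*

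*(b) $D(t)\le\delta$ throughout $[C\gamma^{-2}\epsilon^{-2},\,c\epsilon^{-3}]$.*

*(c) Throughout the interval in (b), $\langle T_2\rangle-\langle T_6\rangle\ge0.3$, although the equipartition value is $1/2$ at every site.*

*In particular, $\tau_{\rm eq}\asymp\gamma^{-2}\epsilon^{-2}$.*

*Proof.* (a) Since $|1-\mu|\le\gamma^2$, the phases $\nu_kt$ vary by only $O(c)$ across the ensemble on this interval.

The linear flow on $\mathbb T^{16}$ with frequency vector $\Omega$ is minimal. So for any $\eta>0$ there is an $\ell$ such that every orbit segment of duration $\ell$ passes within $\eta$ of the origin. Because $\nu=\Omega+O(\epsilon^2)$, the same holds with $2\eta$ for the frequencies of the member $v=0$.

At such a time, (4) gives $p_j(t)=p_j(0)+O(\eta+c+c_0)$ for every member. The initial averaged profile is uniform on four sites, so its deficit is $\ln8>\delta$. Taking $\eta$, $c$ and $c_0$ small proves (a).

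(b) The coefficient of $\epsilon^2\mu/N$ in (5) is $g_k=m_k\cos(\pi k/8)$. To three decimals:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $g_k$ | −0.176 | −0.244 | −0.166 | 0 | 0.120 | 0.058 | −0.243 | −1.414 |
| $g_{k+8}$ | −1.132 | −1.263 | −0.900 | 0 | 1.280 | 2.616 | 3.625 | 4 |

The $|g_k|$ are distinct and nonzero, except that $g_4=g_{12}=0$ exactly.

Square (4) and average over $v$. The $v$-dependent phase of each term is

$$\frac{\gamma^2\epsilon^2t}{N}\,(g_k\pm g_l)\,\Phi(v),\qquad\Phi=\frac{\mu-1}{\gamma^2},\qquad\Phi''\le-1.$$

The amplitudes $U_kU_l$ have uniformly bounded variation in $v$. By van der Corput's lemma [16, Ch. VIII], every term with $g_k\pm g_l\ne0$ is $O((\gamma^2\epsilon^2t)^{-1/2})$. The phases $\nu_4t$ and $\nu_{12}t$ do not depend on $v$. Writing $c_k=\cos\nu_kt$, we get

$$\langle p_j^2\rangle=X_j+O\big((\gamma^2\epsilon^2t)^{-1/2}+\epsilon+\epsilon^3t\big),\tag{6}$$

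$$X_j=\frac12\sum_{k\ne4,12}\langle U_k^2\rangle+\big\langle(U_4c_4+U_{12}c_{12})^2\big\rangle.$$

We now compute $X_j$. Parseval's identity and the convolution theorem, applied to the initial momenta, give

$$\frac12\sum_k\langle U_k^2\rangle=\frac1{2N}\Big\langle\sum_ip_i^2+\sum_ip_ip_{2j-i}-P_{N/2}^2\Big\rangle=1-\frac{1+\bar\mu}{16}+\beta_j.$$

Here $\beta_j=\frac14+\frac{\bar\mu}2$ for $j\equiv2,3\pmod{16}$, $\beta_j=\frac14$ for $j\equiv1,4\pmod{16}$, and $\beta_j=0$ otherwise.

Let $e_j=1$ for $j\equiv2,3\pmod4$ and $e_j=-1$ otherwise. From (3) and $\langle a^2-b^2\rangle=0$,

$$\langle U_4^2\rangle=\frac{s_4^2}4\Big(1-\frac{\bar\mu e_j}{\sqrt2}\Big),\qquad\langle U_{12}^2\rangle=\frac{s_{12}^2}4\Big(1+\frac{\bar\mu e_j}{\sqrt2}\Big),\qquad\langle U_4U_{12}\rangle=-\frac{\bar\mu e_j}{16}.$$

Using $s_4^2=(2-\sqrt2)/4$ and $s_{12}^2=(2+\sqrt2)/4$, we obtain

$$X_j=\frac{13-\bar\mu(1+e_j)}{16}+\beta_j+\frac{1+\bar\mu e_j}2R_1+\frac{1-\bar\mu e_j}2R_2,\tag{7}$$

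where

$$R_1=\tfrac12(s_{12}^2c_{12}-s_4^2c_4)^2\in[0,\tfrac12],\qquad R_2=\tfrac1{16}(c_4+c_{12})^2\in[0,\tfrac14].$$

The sublevel sets of $\mathcal D$ are convex, because $\sum_jX_j\ln(NX_j/\sum_iX_i)$ is convex in $X$. The profile (7) is affine in each of $\bar\mu$, $R_1$ and $R_2$ separately. So the maximum of $\mathcal D(X)$ over a box of these parameters is attained at a corner.

For $\gamma\le0.9$ we have $\bar\mu(0.9)\le\bar\mu\le1$, where $\bar\mu(0.9)\approx0.84004$. At each corner $X_j$ takes four values, with multiplicities $4,4,12,12$. The resulting four-term sums for $\mathcal D(X)$ are:

| $(R_1,R_2)$ | $(0,0)$ | $(\frac12,0)$ | $(0,\frac14)$ | $(\frac12,\frac14)$ |
|---|---|---|---|---|
| $\bar\mu=\bar\mu(0.9)$ | 0.0285 | 0.0333 | 0.0294 | 0.0171 |
| $\bar\mu=1$ | 0.0346 | 0.0435 | 0.0374 | 0.0212 |

The first row lies strictly below $0.01\ln32=0.03465\ldots$, and both rows lie strictly below $0.044$. Taking $C$ large and $c,c_0$ small in (6) proves (b). A further decrease of $c_0$ makes the interval in (b) longer than $\ell$.

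(c) By (7), $\frac12(X_2-X_6)=\frac18+\frac{\bar\mu}4>0.33$ at all times. Apply (6). ∎

The term $\beta_j$ is an excess of energy at the four sites initially excited and at the four opposite sites. The 1% test of [1] is too coarse to detect it.

### C. Ensembles of finite volume

**Theorem 3.** *Let $N\ge3$ and $\delta>0$.*

*(a) Fix a finite-volume ensemble and put $e=\langle H_2\rangle(0)/N$. Then for all $j$ and $k$,*

$$\lim_{S\to\infty}\ \limsup_{\epsilon\to0}\ \sup_{t\ge S\epsilon^{-2}}\Big(|\langle2T_j\rangle(t)-e|+|\langle V_j\rangle(t)-e|\Big)=0,$$

$$\lim_{\epsilon\to0}\ \sup_{t\ge0}|\langle E_k\rangle(t)-\langle E_k\rangle(0)|=0.$$

*If $D(0)>\delta$, then $c\epsilon^{-2}\le\tau_\delta\le C\epsilon^{-2}$ for all small $\epsilon$.*

*(b) Fix the shape $\rho$ of a narrow ensemble, a number $\eta>0$, and a bounded measurable set $\mathcal K$ of centres whose kinetic profiles have deficit greater than $\delta$. There are $c,C,\epsilon_0,\gamma_0>0$ with the following property. For each $\epsilon\le\epsilon_0$, every centre in $\mathcal K$ outside a set of volume less than $\eta$ satisfies*

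$$\frac{c}{\gamma\epsilon^2}\le\tau_\delta\le\frac{C}{\gamma\epsilon^2}\qquad\text{for all }0<\gamma\le\gamma_0.$$

In (b) the exceptional set does not depend on $\gamma$, so one may let $\gamma\to0$ at fixed $\epsilon$. The proof needs three lemmas.

By (2), $NZ=\sum h-\frac12H_2^2$. The sum runs over disjoint blocks of modes, and $h$ collects the terms of the two sums in (2) that belong to one block. Each block has integrals $x$ that are linear in the $I_k$.

- A *single mode* has $x=I_k$. All modes are single for odd $N$, and the mode $N/2$ is single for even $N$.
- A *quartet* $\{k,N-k,k',N-k'\}$, for even $N$ and $k<N/4$, has $x=(A_k,A_{k'},G)$ with $G=L_k-L_{k'}$.
- The *pair* $\{N/4,3N/4\}$, present when $4\mid N$, has $x=A_{N/4}$.

All the $x$, together with the $h$ of the quartets and the pair, form a complete set of commuting integrals [13]. Almost every point lies on a regular Liouville torus on which no $I_k$ vanishes. We consider only such tori.

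**Lemma 1.** *On each such torus the mean of $p_j^2$ is $H_2/N$, for every $j$. So is the mean of $q_j\,\partial H_2/\partial q_j$.*

*Proof.* By (1), averaging $p_j^2$ over the rotations generated by the $A_k$ leaves

$$\frac{H_2}N+\frac4N\sum_{k<N/2}s_k\,\mathrm{Re}\big(\sigma_ke^{2i\theta_kj}\big).$$

For $k\ne N/4$, the flow of $I_k$ (odd $N$) or of $G$ (even $N$) preserves the torus and rotates $\sigma_k$. These terms therefore have mean zero.

For $k=N/4$ write $\sigma_k=J+iM$, and drop the index on $A$ and $L$. The remaining term is a multiple of $(-1)^jJ$. The reduced phase space is the sphere $J^2+M^2+L^2=A^2/4$, and on it

$$h=A^2+2(L^2-M^2).$$

The reflection $J\to-J$ preserves area, $h$, and each component of each regular level curve. It therefore preserves the invariant measure on each orbit, and $J$ has mean zero.

Finally, the derivative of $q_jp_j$ along the flow of $H_2$ is $p_j^2-q_j\,\partial H_2/\partial q_j$. This flow preserves the torus, so the derivative has mean zero. ∎

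The next lemma is auxiliary, and is known for odd $N$ [12]. Checking Kolmogorov's condition by Abelian integrals, or near a hyperbolic singularity, follows ideas in [17,18].

**Lemma 2.** *The Hessian of $Z$ with respect to the actions is nonsingular on almost every torus.*

*Proof. Step 1: the Hessian in terms of periods.* For a quartet or the pair, put

$$u=L_k,\qquad\psi=\arg(\sigma_k\sigma_{k'}),\qquad\Pi=I_kI_{N-k}I_{k'}I_{N-k'}.$$

The four factors of $\Pi$ are linear in $(u,x)$, and $\psi$ is conjugate to a constant multiple of $u$. We have

$$h=Q(u,x)+\kappa\sqrt\Pi\cos\psi,$$

where $Q$ is a quadratic form. Its $u^2$ coefficient $Q_2$ is 6 for a quartet and 3 for the pair, so $Q_2>\kappa$.

The remaining action is $Y(x,h)=\oint u\,d\psi$, up to a constant factor and a linear function of $x$. With the quartic $F(u)=\kappa^2\Pi-(h-Q)^2$,

$$\partial_hY=\oint\frac{du}{\sqrt F},\qquad\partial_xY=-\oint\Big(\partial_xQ+\frac{(h-Q)\,\partial_x\Pi}{2\Pi}\Big)\frac{du}{\sqrt F}.\tag{8}$$

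Differentiate $Y$ twice along a straight line in action space. This shows that the action Hessian of $h$, written as a quadratic form in $(dx,dh)$, is

$$-\,\mathrm{Hess}_{(x,h)}Y\big/\partial_hY.\tag{9}$$

The differentials in (8) live on the genus-one curve of $\sqrt F$. The first is holomorphic. The others have at most simple poles, at the zeros of $\Pi$ and at infinity. Their residues do not depend on $(x,h)$. At a zero of $\Pi$ this holds because $(h-Q)/\sqrt F=\pm i$ and the factors of $\Pi$ have constant coefficients. At infinity only constant leading coefficients enter.

The derivatives of these differentials with respect to $(x,h)$ therefore have no residues. Residue-free differentials modulo exact ones form a two-dimensional space over $\mathbb C(x,h)$. Fix a basis $du/\sqrt F,\ \vartheta$. Each entry of (9) then has the form

$$r_1+r_2\chi,\qquad\chi=\oint\vartheta\Big/\oint\frac{du}{\sqrt F},$$

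where $r_1,r_2$ are rational functions that do not depend on the cycle.

The Hessian of $NZ$ is the direct sum of the block Hessians minus $dH_2\otimes dH_2$. Its determinant in these coordinates is thus a polynomial $\mathcal P$ in the functions $\chi$ of the blocks, with rational coefficients. The same $\mathcal P$ applies to every family of tori.

*Step 2: the functions $\chi$ are algebraically independent.* Let $x_*$ be given by $A_k=A_{k'}=2$ and, for a quartet, $G=0$. With $\tilde h=h-Q(0,x_*)$,

$$F=\big[\kappa+\tilde h-(Q_2+\kappa)u^2\big]\big[\kappa-\tilde h+(Q_2-\kappa)u^2\big].$$

The cross-ratio of the roots varies with $h$, so the $j$-invariant is not constant. The monodromy group of such a family has finite index in $SL_2(\mathbb Z)$ [19].

Our cycle is homologically nontrivial, since $\partial_hY\ne0$. It therefore has infinitely many pairwise non-proportional images under monodromy. These give distinct branches of $\chi$, because the period pairing is nondegenerate. Hence $\chi$ is transcendental over $\mathbb C(x,h)$.

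Different blocks depend on disjoint variables, so their functions $\chi$ are algebraically independent. If the determinant vanished on an open set, $\mathcal P$ would be the zero polynomial.

*Step 3: $\mathcal P\ne0$.* At $x_*$,

$$h=Q(0,x_*)+Q_2u^2+\kappa(1-u^2)\cos\psi$$

has a nondegenerate saddle at $u=\psi=0$. Let $h_*(x)$ be its critical value for nearby $x$, and take the orbits with small $\Delta=h_*(x)-h>0$. The standard expansion at a saddle is

$$Y=\Delta\,m(x,\Delta)\ln\Delta+\text{analytic},$$

with $m$ analytic and $m(x,0)\ne0$. Write (9) in the basis $(dx,d\Delta)$ and let $\Delta\to0$. The $xx$ block tends to $\mathrm{Hess}\,h_*$ and the mixed entries stay bounded. The $\Delta\Delta$ entry diverges like $1/(\Delta|\ln\Delta|)$.

It therefore suffices to show that $\mathsf B-dH_2\otimes dH_2$ is nonsingular. Here $\mathsf B$ is the direct sum of the matrices $\mathrm{Hess}\,h_*(x_*)$ and of the numbers $2(1+s_k^2)$ for the single modes.

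The matrix $\mathsf B$ is positive definite. For the pair, $h_*=A^2$. For a quartet, $h_*$ is even in $G$, and its Hessian in $(A_k,A_{k'})$ is

$$\begin{pmatrix}1+s_k^2&2s_ks_{k'}\\2s_ks_{k'}&1+s_{k'}^2\end{pmatrix},$$

with determinant $2-3s_k^2s_{k'}^2>0$. At $\psi=0$ and $A_k=A_{k'}=2$, the quadratic part of $h$ in $(L_k,L_{k'})$ is

$$\big[2(1+s_k^2)-\kappa/2\big]L_k^2+\big[2(1+s_{k'}^2)-\kappa/2\big]L_{k'}^2.$$

This is positive definite because $\kappa\le4$. Minimizing it at fixed $G$ gives $\partial_G^2h_*>0$.

It remains to check that $\mathsf B^{-1}(dH_2,dH_2)\ne1$. Every block contributes a positive amount, and a single mode contributes $2s_k^2/(1+s_k^2)$. For even $N$, the mode $N/2$ contributes 1 and there is at least one other block. For odd $N$, two modes have $s_k^2\ge3/4$, and each contributes at least $6/7$. The total exceeds 1 in both cases.

So $\mathcal P\ne0$. The determinant is analytic and vanishes on no open set, so its zero set has measure zero. ∎

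Near a torus given by Lemma 2 we use $w=\nabla Z$ and the angles $\phi$ as coordinates. This gives an analytic chart $\Gamma_0:\mathcal W\times\mathbb T^n\to\mathcal M$, with $\mathcal W$ a small ball. Since $H_2$ is linear in the actions, its frequency vector $\varpi$ is constant in the chart.

**Lemma 3.** *There are maps $\Gamma_\epsilon:\mathcal W\times\mathbb T^n\to\mathcal M$ and sets $\mathcal W_\epsilon\subset\mathcal W$ such that $\Gamma_\epsilon-\Gamma_0\to0$ in Lipschitz norm and $|\mathcal W\setminus\mathcal W_\epsilon|\to0$ as $\epsilon\to0$. For $w\in\mathcal W_\epsilon$, the curve*

$$t\mapsto\Gamma_\epsilon\big(w,\ \phi+t(\varpi+\epsilon^2w)\big)$$

*is an exact FPUT orbit.*

*Proof.* In the time $\epsilon^2t$, the Hamiltonian is $\epsilon^{-2}H_2+Z+O(\epsilon)$. Expand it about the torus labelled $w$, and let $I$ be the deviation of the actions. Up to a constant it equals $\omega\cdot I+P$, where $\omega=\epsilon^{-2}\varpi+w$ and $|P|=O(r^2+\epsilon)$ for $|I|<r$.

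We apply Theorems A and B of Pöschel [20]. For fixed analyticity widths they state the following. Suppose $|P|\le c\varkappa r$. Then every $\omega$ at distance at least $\varkappa$ from the boundary, with $|m\cdot\omega|\ge\varkappa|m|^{-n}$ for all $m\in\mathbb Z^n\setminus\{0\}$, is the frequency of an invariant Lagrangian torus. The family of embeddings extends to all $\omega$ and differs from the unperturbed family by $O(|P|/(\varkappa^2r))$ in Lipschitz norm. The constants do not depend on the size of $\omega$.

Take $r=\epsilon^{1/2}$ and $\varkappa=\epsilon^{1/8}$, so that the difference is $O(\epsilon^{1/4})$. Each $m$ excludes a slab of volume $O(\varkappa|m|^{-n-1})$, whatever the translation $\epsilon^{-2}\varpi$. The total excluded volume is $O(\varkappa)$. Composing with $\Psi_\epsilon$ finishes the proof. ∎

We also use two elementary facts.

- **(F1)** If maps tend to the identity in Lipschitz norm, their push-forwards of a fixed density converge to it in $L^1$. For continuous densities this follows by a change of variables. The general case follows by approximation, since push-forward does not increase $L^1$ distances.
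- **(F2)** For each $\eta'>0$ there is an integer $M$ such that, for every $\omega\in\mathbb R^n$ and $t_0>0$, some $t\in\{t_0,2t_0,\dots,Mt_0\}$ puts $t\omega$ within $\eta'$ of $2\pi\mathbb Z^n$. This is Dirichlet's pigeonhole principle.

*Proof of Theorem 3(a).* Let $f$ be one of $p_j^2$, $q_j\,\partial H_2/\partial q_j$ or $E_k$. The second differs from $V_j$ by $O(\epsilon)$. All orbits are uniformly bounded, so discarding a small mass of the ensemble changes $\langle f\rangle$ by a small amount, uniformly in time.

By Lemma 2 we may thus reduce to finitely many pieces of the density, each compactly supported in one chart. For one piece, let $\rho_0$ be its density in the coordinates $\Gamma_0^{-1}$. By (F1), its density in the coordinates $\Gamma_\epsilon^{-1}$ tends to $\rho_0$ in $L^1$. The mass with $w\notin\mathcal W_\epsilon$ tends to zero. By Lemma 3, the piece contributes

$$\int(f\circ\Gamma_0)(w,\ \phi+t\varpi+\epsilon^2tw)\,\rho_0(w,\phi)\,dw\,d\phi+o(1),\tag{10}$$

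where $o(1)\to0$ as $\epsilon\to0$, uniformly in $t\ge0$.

For $f=E_k$ the integrand does not depend on the angles. This proves that the mode energies are frozen.

For the other observables, approximate $f\circ\Gamma_0$ uniformly by a trigonometric polynomial in $\phi$. A harmonic $m\ne0$ contributes the unimodular factor $e^{itm\cdot\varpi}$ times the Fourier transform of a fixed integrable function of $w$, evaluated at $\epsilon^2tm$. By the Riemann–Lebesgue lemma it tends to zero as $\epsilon^2t\to\infty$. The zeroth harmonic is $H_2/N$ by Lemma 1. This proves the first limit, and hence $\tau_\delta\le C\epsilon^{-2}$.

For the lower bound, the normal form gives $\zeta_k(t)=e^{i\Omega_kt}\zeta_k(0)+O(\epsilon+\epsilon^2t)$. Apply (F2) with $\omega=\Omega$ and $t_0=c'/(M\epsilon^2)$. At some $t\in[t_0,Mt_0]$, every orbit is within $O(\eta'+c'+\epsilon)$ of its initial point. For small $\eta'$ and $c'$ this gives $D(t)>\delta$. ∎

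*Proof of Theorem 3(b).* After removing volume less than $\eta/2$, we may assume that $\mathcal K$ is compact and covered by finitely many charts. We treat one chart, with the centres in a compact subset of it.

Let $\Sigma_\epsilon$ be the set of points, in a fixed neighbourhood of these centres, that do not lie on the tori of Lemma 3. Then $|\Sigma_\epsilon|\to0$. Discard every centre $z_0$ for which

$$|\Sigma_\epsilon\cap B(z_0,\gamma)|>|\Sigma_\epsilon|^{1/2}\,|B(z_0,\gamma)|\quad\text{for some }\gamma>0.$$

By the Hardy–Littlewood maximal inequality, the discarded volume is $O(|\Sigma_\epsilon|^{1/2})$. Since $\rho$ is integrable, every remaining ensemble gives $\Sigma_\epsilon$ mass $o(1)$, uniformly in $\gamma$.

Put $(w_*,\phi_*)=\Gamma_\epsilon^{-1}(z_0)$ and $\Lambda=D\Gamma_0^{-1}(z_0)$. By Lemma 3,

$$\Gamma_\epsilon^{-1}(z_0+\gamma\xi)=(w_*,\phi_*)+\gamma\Lambda\big(\xi+\mathsf e(\xi)\big),$$

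where $\mathsf e\to0$ in Lipschitz norm as $\epsilon,\gamma\to0$, uniformly in $z_0$. Let $\Lambda_w$ be the $w$-rows of $\Lambda$, and let $\omega_*=\varpi+\epsilon^2w_*$. Then (F1) gives

$$\langle T_j\rangle(t)=\int(T_j\circ\Gamma_0)\big(w_*,\ \phi_*+t\omega_*+\gamma\epsilon^2t\,\Lambda_w\xi\big)\,\rho(\xi)\,d\xi+o(1).\tag{11}$$

The error tends to zero as $\epsilon,\gamma\to0$, uniformly in $t\ge0$ and in the remaining centres.

In (11), the harmonic $m$ is multiplied by the characteristic function of $\rho$ at $\gamma\epsilon^2t\,\Lambda_w^{\mathsf T}m$. Since $\Lambda^{-1}$ is bounded, $|\Lambda_w^{\mathsf T}m|\ge c|m|$. So the nonzero harmonics are uniformly small for $\gamma\epsilon^2t\ge C$. By Lemma 1 the zeroth harmonic is $H_2(z_0)/(2N)+o(1)$, which is independent of $j$ and bounded below. This gives the upper bound.

For the lower bound, apply (F2) with $\omega=\omega_*$ and $t_0=c'/(M\gamma\epsilon^2)$. At the resulting time, (11) gives

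$$\langle T_j\rangle=T_j(z_0)+O(\eta'+c')+o(1).$$

On the compact set of centres the deficit exceeds $\delta$ by a fixed margin. Hence $D>\delta$ at that time, for small $\eta'$ and $c'$. ∎

### D. The harmonic and Toda chains

For the harmonic chain, (F2) returns the whole ensemble close to its initial state at arbitrarily late times. So $\tau_\delta=\infty$ whenever $D(0)>\delta$.

The Toda chain has the bond potential $(e^{2\alpha r}-1-2\alpha r)/(4\alpha^2)$, with $r=q_{j+1}-q_j$. Here no smallness is needed.

**Theorem 4.** *Consider the Toda ring with any $N\ge3$ and $\alpha\ne0$. For every finite-volume ensemble, all the averages $\langle2T_j\rangle$ and $\langle V_j\rangle$ converge to one common limit as $t\to\infty$. For almost every centre with deficit greater than $\delta>0$, narrow ensembles have $\tau_\delta\asymp1/\gamma$ as $\gamma\to0$.*

*Proof.* The Toda ring has global analytic Birkhoff coordinates, whose actions are spectral invariants of the periodic Jacobi matrix [21]. Kolmogorov's condition holds almost everywhere [22].

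The lattice shift conjugates the Jacobi matrix, so it maps each Liouville torus to itself. It also commutes with the flow. Almost every torus is uniquely ergodic, and the shift must then preserve its invariant measure. Hence the torus mean of $T_j$ does not depend on $j$. The identity $\frac{d}{dt}(q_jp_j)=2T_j-V_j$ shows that $V_j$ has twice that mean.

This replaces Lemma 1. The arguments based on (10) and (11) now apply with $\Gamma_\epsilon=\Gamma_0$, with $\varpi=0$, and with $\epsilon^2w$ replaced by the Toda frequency vector. No tori need be discarded. ∎

The convergence to torus averages in this integrable case is due to [8,9]. Theorem 4 adds the exact equipartition of the limit and the two-sided law conjectured in [1].

## V. The role of chaos

In [1], equilibration was explained by exponential spreading over the energy surface, which gives $\tau_{\rm eq}\sim\lambda^{-1}\ln(1/\gamma)$ with $\lambda$ the largest Lyapunov exponent. At sufficiently weak nonlinearity, the mechanism is different.

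In Theorem 3, all but a vanishing fraction of the ensemble lies on Lagrangian KAM tori, where the Lyapunov exponents vanish. Equipartition is produced by these orbits alone. The ensemble does not spread over the energy surface, because its mode energies stay frozen. Moreover, Theorem 3(b) gives $\tau_\delta\ge c/(\gamma\epsilon^2)$ as $\gamma\to0$ at fixed small $\epsilon$. This rules out a logarithmic law for most centres.

The two dependences on $\gamma$ have a common origin. The equilibration time is the inverse of the spread of the nonlinear frequencies. A generic narrow ensemble has spread $\gamma\epsilon^2$. The space-localized ensemble is centred at a maximum of $\mu$, so by (5) its spread is only $\gamma^2\epsilon^2$.

## VI. Conclusions

We have obtained the following results for local equilibration at fixed $N$.

(i) For the ensemble, chain length and 1% entropy threshold of [1], with $\gamma=0.9$, the equilibration time is of exact order $\epsilon^{-2}$. With a slightly larger tolerance it is of order $\gamma^{-2}\epsilon^{-2}$ throughout $C\sqrt\epsilon\le\gamma\le0.9$.

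(ii) That ensemble is not truly equipartitioned on this scale. The profile (7) persists up to times of order $\epsilon^{-3}$.

(iii) For every $N\ge3$, finite-volume ensembles reach local equipartition on the scale $\epsilon^{-2}$ and keep it forever, while their mode energies never equilibrate.

(iv) For most narrow ensembles the time is of order $\gamma^{-1}\epsilon^{-2}$ in the FPUT chain. It is of order $\gamma^{-1}$ in the Toda chain at any energy.

Our smallness thresholds depend on $N$ and are not explicit. We do not claim that they include the value $\epsilon\approx0.08$ simulated in [1], where chaos may well matter. The theorems show that, for persistent equipartition as defined in Sec. III, the exponents between 4 and 6 cannot continue to $\epsilon\to0$. The location of the crossover, the fate of the profile (7) beyond times $\epsilon^{-3}$, and the thermodynamic limit remain open.
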